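\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\Lp}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inj}{inj}

\title[High $L^p$ norms via spherical waves]{High $L^p$ norms of eigenfunctions:\\
a short proof via spherical waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Canzani and Galkowski improved Sogge's $L^p$ bounds for Laplace eigenfunctions and quasimodes, for $p$ above the critical exponent $p_c$, under a hypothesis on the geodesic flow alone. We give a short proof of their main theorem, and raise the exponent on the volume of looping directions from $\frac1{6+\e_0}(1-\frac{p_c}p)$ to $\frac12(1-\frac{p_c}p)$. The proof interpolates, at each fixed time, between Sogge's critical estimate and a pointwise bound for the spectrally localized wave kernel. The pointwise bound comes from one integration by parts. Neither geodesic beams nor second microlocalization are used.
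\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, and let $P:=-h^2\Delta_g-1$ with $0<h<1$. Sogge~\cite{So88} proved that solutions of $Pu=0$ satisfy
\[
\|u\|_{L^p}\le Ch^{-\delta(p)}\|u\|_{L^2},\qquad
\delta(p):=\tfrac{n-1}2-\tfrac np,\qquad p_c:=\tfrac{2(n+1)}{n-1}\le p\le\infty .
\]
This is sharp on the round sphere, but for $p>p_c$ it improves when few geodesics refocus. Sogge--Zelditch~\cite{SZ02} gained a factor $o(1)$ when the loops at each point have measure zero. In non-positive curvature the gain is $(\log h^{-1})^{-1/2}$, by B\'erard~\cite{Be77} for $p=\infty$ and Hassell--Tacy~\cite{HT15} for $p>p_c$. Bonthonneau~\cite{Bo17} extended this to manifolds without conjugate points.

Canzani--Galkowski~\cite{CG} obtained quantitative gains from local, purely dynamical hypotheses. Their proof uses the geodesic beams of~\cite{CGbeams} and a new second microlocal calculus. The purpose of this article is to prove their main theorem, in a stronger form, with standard tools only. We write $\|u\|_{H^s_h}:=\|(1-h^2\Delta_g)^{s/2}u\|_{L^2}$, and $U$ always denotes a measurable subset of $M$.

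We begin with the principal application,~\cite[Theorem 1]{CG}. Let $\mathcal C_x^{n-1,r,t}$ be the set of points $\gamma(t)$, where $\gamma$ is a unit speed geodesic with $\gamma(0)=x$ that has at least $n-1$ points conjugate to $x$, counted with multiplicity, at times in $(t-r,t+r)$.

\begin{theorem}\label{t:conj}
Let $p_c<p\le\infty$, $U\subset M$, $a,t_0>0$, and $r_t:=a^{-1}e^{-at}$. Suppose that $d(y,\mathcal C_x^{n-1,r_t,t})\ge r_t$ for all $x,y\in U$ and $t\ge t_0$. Then there are $C,h_0>0$ such that for $0<h<h_0$ and $u\in\mathcal D'(M)$,
\[
\|u\|_{L^p(U)}\le Ch^{-\delta(p)}\bigg(\frac{\|u\|_{L^2}}{\sqrt{\log h^{-1}}}+\frac{\sqrt{\log h^{-1}}}h\|Pu\|_{H_h^{\frac{n-3}2-\frac np}}\bigg).
\]
\end{theorem}

The main theorem of~\cite{CG} is phrased in terms of tubes. Let $\varphi_t$ be the Hamiltonian flow of $|\xi|_g$ on $T^*M\setminus0$ and $\pi:T^*M\to M$ the projection. Distances in $T^*M$ are taken in the Sasaki metric. The Ehrenfest time is
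\[
T_e(h):=\frac{\log h^{-1}}{2\Lambda_{\max}},\qquad
\Lambda_{\max}:=\limsup_{|t|\to\infty}\frac1{|t|}\log\sup_{S^*M}\|d\varphi_t\|,
\]
where $\Lambda_{\max}$ is replaced by any fixed positive number if it vanishes.

\begin{definition}\label{d:cover}
A \emph{$(\tau,R)$-cover} of $S^*M$ is a finite family of sets $\{\T_j\}_{j\in\J}$ whose union contains $S^*M$ and such that, for some $\rho_j\in S^*M$,
\[
\T_j\subset\{\varphi_s(q):\ |s|\le\tau+R,\ d(q,\rho_j)\le R\}.
\]
For $x\in M$ we set $\J_x:=\{j\in\J:\ \pi(\T_j)\cap B(x,R)\ne\emptyset\}$.
\end{definition}

The covers by geodesic tubes in~\cite[Definition 1]{CG} have these two properties, and we need no others.

\begin{theorem}\label{t:tubes}
Let $p_c<p\le\infty$, $0<\sigma\le\frac12$, $0<\tau<\frac14\inj(M)$, $t_0>0$, $0<\delta_1<\delta_2<\frac12$, and $U\subset M$. Let $R=R(h)$ and $T=T(h)$ satisfy
\[
h^{\delta_2}\le R\le h^{\delta_1},\qquad 1\le T\le(1-2\delta_2)T_e(h),
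\]
and let $\{\T_j\}_{j\in\J}$ be a $(\tau,R)$-cover of $S^*M$. Suppose that for all $x,y\in U$ there is a partition $\J_x=\B_{x,y}\sqcup\G_{x,y}$ with
\begin{equation}\label{e:good}
\varphi_t(\T_j)\cap S^*_{B(y,R)}M=\emptyset,\qquad j\in\G_{x,y},\quad t\in[t_0,T].
\end{equation}
Then there are $C,h_0>0$ such that for $0<h<h_0$ and $u\in\mathcal D'(M)$,
\begin{multline*}
\|u\|_{L^p(U)}\le Ch^{-\delta(p)}\bigg(\frac{\sqrt{t_0}}{\sqrt T}+\Big[\sup_{x,y\in U}|\B_{x,y}|R^{n-1}\Big]^{\sigma(1-\frac{p_c}p)}\bigg)\\
\times\bigg(\|u\|_{L^2}+\frac Th\|Pu\|_{H_h^{\frac{n-3}2-\frac np}}\bigg).
\end{multline*}
\end{theorem}

The case $\sigma=\frac1{6+\e_0}$, $\e_0>0$, is the main theorem~\cite[Theorem 3]{CG}. Both theorems above follow from an estimate that involves no tubes. For $\omega\in S^*_xM$ let $\gamma_\omega(s):=\pi(\varphi_s(x,\omega))$, and define
\begin{gather*}
\Lp_{x,y}(t,R):=\{\omega\in S_x^*M:\ d(\gamma_\omega(s),y)<R\text{ for some }s\in[t-1,t+1]\},\\
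\mu_U(t,R):=\sup_{x,y\in U}\vol\Lp_{x,y}(t,R),
\end{gather*}
where $\vol$ is the round measure on $S^*_xM$. These volumes are bounded by $\vol(S^{n-1})$. They are even in $t$, since $\gamma_{-\omega}(s)=\gamma_\omega(-s)$. They are also lower semicontinuous in $t$, since the defining condition is open in $(t,\omega)$.

\begin{theorem}\label{t:main}
Let $p_c<p\le\infty$, $0<\delta_2<\frac12$, and $K>0$. There is $C>0$ such that for all $U\subset M$, $0<h<1$, $h^{\delta_2}\le R\le1$, $1\le T\le K\log h^{-1}$, and $u\in\mathcal D'(M)$,
\begin{multline*}
\|u\|_{L^p(U)}\le Ch^{-\delta(p)}\bigg(\frac1T+\frac1T\int_0^T\mu_U(t,R)^{1-\frac{p_c}p}\,dt\bigg)^{\frac12}\\
\times\bigg(\|u\|_{L^2}+\frac Th\|Pu\|_{H_h^{\frac{n-3}2-\frac np}}\bigg).
\end{multline*}
\end{theorem}

\begin{remark}
The paper~\cite{CG} also contains a structure theorem that decomposes near-extremal quasimodes into geodesic beams~\cite[Theorem 2]{CG}. That result is not reproved here.
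\end{remark}

\subsection{Discussion of the proof of Theorem~\ref{t:main}}

The argument of~\cite{CG} interpolates between $L^{p_c}$ and $L^\infty$ bounds for pieces of the function $u$. It must then count the small balls on which $u$ is large, and this count is the reason for the second microlocal calculus. We interpolate bounds for an operator instead, and no count is needed.

The operator is the half-wave propagator at a fixed time $t$, localized to a spectral window of unit width. Its $L^{p_c'}\to L^{p_c}$ norm is controlled for every $t$ by Sogge's estimate and unitarity. Its $L^1\to L^\infty$ norm on $U$ is the supremum of its kernel over pairs of points of $U$, and pairs of points are what the hypothesis is about. We interpolate and then average in $t$.

The kernel at $(y,x)$ is the inner product of a spherical wave centered at $x$, propagated for time $t$, with a spherical wave centered at $y$. We split both waves into looping and non-looping directions by multiplying by functions on $M$. The looping parts are small in $L^2$. The others are removed by one integration by parts, at a cost of $he^{C|t|}R^{-2}$. Only $h$-independent symbols are quantized, and a single power of $h$ suffices because $R\ge h^{\delta_2}$ with $\delta_2<\frac12$.

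We quote three standard results: Sogge's cluster bound~\eqref{e:sogge}, the short time parametrix (Lemma~\ref{l:param}), and the basic semiclassical calculus~\eqref{e:calc}. No result of~\cite{CG} is used.

Several of the ideas are known. A $TT^*$ argument with interpolation of the long time part appears in~\cite{HT15}. The closest version is in the recent work of Zhang~\cite[\S2.3]{Zh26}, who interpolates between the same two endpoints as we do, on product manifolds and manifolds without conjugate points. The separation of looping from non-looping directions goes back to~\cite{Sa88,SZ02}. The product of the two looping volumes in Proposition~\ref{p:kernel} also occurs in the off-diagonal Weyl law of~\cite{CGWeyl}, proved there with geodesic beams. The passage between spectral windows and quasimodes is as in~\cite{SZ14}, and Egorov's theorem with exponentially growing error is as in~\cite{BR02}. Our contribution is the fixed time argument under the general hypothesis~\eqref{e:good}, together with the elementary proof of the kernel bound. We know of no earlier proof of Theorem~\ref{t:tubes} other than that of~\cite{CG} for $\sigma<\frac16$.

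\subsection{Outline of the paper}
Section~\ref{s:tubes} deduces Theorem~\ref{t:tubes} from Theorem~\ref{t:main}. Section~\ref{s:main} proves Theorem~\ref{t:main} using a kernel bound, which is established in Section~\ref{s:waves}. Section~\ref{s:conj} proves Theorem~\ref{t:conj} and is not needed for the other two theorems.

\section{Tubes and looping directions}\label{s:tubes}

Constants $c,C>0$ may change from line to line. We fix a smooth embedding $\iota:M\to\R^m$, scaled so that
\begin{equation}\label{e:iota}
d(z,w)\le|\iota(z)-\iota(w)|\le Cd(z,w).
\end{equation}
The compact set $\Omega:=\{\frac12\le|\xi|_g\le2\}$ is invariant under $\varphi_t$. For $|t|\le1$, composition with $\varphi_t$ is uniformly bounded on $C^N(\Omega)$. Iterating this gives
\begin{equation}\label{e:flow}
\|F\circ\varphi_t\|_{C^N(\Omega)}\le C_Ne^{C_N|t|}\|F\|_{C^N(\Omega)},\qquad t\in\R.
\end{equation}

\begin{lemma}\label{l:tube}
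Let $0<\tau<\frac14\inj(M)$ and let $R$ be small. If $\T_j$ belongs to a $(\tau,R)$-cover and $x\in M$, then $\T_j\cap S^*_xM$ has diameter at most $CR$.
\end{lemma}

\begin{proof}
By~\eqref{e:flow}, two points of $\T_j\cap S_x^*M$ lie within $CR$ of $\varphi_s(\rho_j)$ and $\varphi_{s'}(\rho_j)$ respectively, for some $|s|,|s'|\le\tau+R$. Since $|s-s'|<\inj(M)$,
\[
|s-s'|=d\big(\pi\varphi_s(\rho_j),\pi\varphi_{s'}(\rho_j)\big)\le CR.
\]
Hence the two points are within $CR$ of each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tubes}, given Theorem~\ref{t:main}]
Put $\mathfrak b:=\sup_{x,y\in U}|\B_{x,y}|R^{n-1}$. Let $x,y\in U$ and $t_0+1\le t\le T-1$. Each $\omega\in\Lp_{x,y}(t,R)$ lies in some $\T_j$. Then $j\in\J_x$, and~\eqref{e:good} forces $j\in\B_{x,y}$. By Lemma~\ref{l:tube},
\[
\mu_U(t,R)\le C\min(\mathfrak b,1)\le C\mathfrak b^{2\sigma}.
\]
The remaining $t\in[0,T]$ form a set of length at most $t_0+2$. Therefore
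\[
\frac1T+\frac1T\int_0^T\mu_U(t,R)^{1-\frac{p_c}p}dt\le C\frac{t_0+3}T+C\mathfrak b^{2\sigma(1-\frac{p_c}p)}.
\]
Since $t_0>0$ is fixed, $t_0+3\le Ct_0$. Now apply Theorem~\ref{t:main} with $K=(2\Lambda_{\max})^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Write $A:=\sqrt{-\Delta_g}$, $\lambda:=h^{-1}$, $\theta:=1-\frac{p_c}p$, and $\Pi_k:=\one_{[k,k+1)}(A)$. Sogge's cluster bound~\cite{So88} states that
\begin{equation}\label{e:sogge}
\|\Pi_k\|_{L^2\to L^q}\le C(1+k)^{\delta(q)},\qquad p_c\le q\le\infty,\quad k=0,1,2,\dots.
\end{equation}

Fix a small $\e\in(0,1)$, as in Lemma~\ref{l:param} below, and $\chi\in\mathcal S(\R)$ with $\chi(0)=1$, $\hat\chi\ge0$, and $\supp\hat\chi\subset(\frac\e2,\e)$. By Fourier inversion, $\operatorname{Re}\chi\ge\cos1>\frac12$ on $[-1,1]$. Define
\[
S:=\chi(\lambda-A),\qquad W(t):=S^*e^{-itA}S.
\]
The dynamics enter only through the next estimate, which is proved in Section~\ref{s:waves}.

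\begin{proposition}\label{p:kernel}
There is $C_1>0$ such that for all $x,y\in M$, $t\in\R$, $0<h<1$, and $0<R\le1$, the kernel of $W(t)$ satisfies
\[
|W(t;y,x)|\le C_1h^{1-n}\Big(\sqrt{\vol\Lp_{x,y}(t,R)\,\vol\Lp_{y,x}(t,R)}+he^{C_1|t|}R^{-2}\Big).
\]
\end{proposition}

\subsection{Reduction to a unit spectral window}
We may assume that the right hand side in Theorem~\ref{t:main} is finite. Let
\[
u_0:=\one_{[\lambda-1,\lambda+1]}(A)u,\qquad u_1:=u-u_0,\qquad f:=\langle hA\rangle^{\delta(p)}(A-\lambda)u.
\]
Since $h^{-1}P=(1+hA)(A-\lambda)$ and $\delta(p)-1=\frac{n-3}2-\frac np$,
\begin{equation}\label{e:f}
\|(A-\lambda)u\|_{L^2}\le\|f\|_{L^2}\le h^{-1}\|Pu\|_{H_h^{\frac{n-3}2-\frac np}}.
\end{equation}
If $s\in[k,k+1)$ and $|s-\lambda|>1$, then $1+k\le Ch^{-1}\langle hs\rangle$ and $|s-\lambda|\ge c\langle k-\lambda\rangle$. Thus~\eqref{e:sogge} and Cauchy--Schwarz give
\begin{equation}\label{e:u1}
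\|u_1\|_{L^p}\le Ch^{-\delta(p)}\sum_k\frac{\|\Pi_kf\|_{L^2}}{\langle k-\lambda\rangle}\le Ch^{-\delta(p)}\|f\|_{L^2}.
\end{equation}
As $T\ge1$, we have $\|f\|_{L^2}\le T^{-1/2}\cdot T\|f\|_{L^2}$. So $u_1$ obeys the bound in Theorem~\ref{t:main}, and it remains to treat $u_0$.

\subsection{Control of the propagator at a fixed time}
Summing~\eqref{e:sogge} against the rapid decay of $\chi$ gives
\[
\|S\|_{L^{p_c'}\to L^2}=\|S^*\|_{L^2\to L^{p_c}}\le Ch^{-\delta(p_c)}.
\]
Since $e^{-itA}$ is unitary,
\begin{equation}\label{e:crit}
\|W(t)\|_{L^{p_c'}\to L^{p_c}}\le Ch^{-2\delta(p_c)},\qquad t\in\R.
\end{equation}
Fix $\kappa\in(0,1]$ with $C_1\kappa K\le\frac12-\delta_2$, and put $T_1:=\kappa T$. For $|t|\le T_1$ we have $he^{C_1|t|}R^{-2}\le h^{\frac12-\delta_2}$, so Proposition~\ref{p:kernel} gives
\begin{equation}\label{e:inf}
\|\one_UW(t)\one_U\|_{L^1\to L^\infty}\le Ch^{-2\delta(\infty)}\big(\mu_U(t,R)+h^{\frac12-\delta_2}\big).
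\end{equation}
We interpolate between~\eqref{e:crit} and~\eqref{e:inf} by the Riesz--Thorin theorem. Here $\frac1p=\frac{1-\theta}{p_c}$ and $\delta(p)=(1-\theta)\delta(p_c)+\theta\delta(\infty)$. Also $h^{\theta(\frac12-\delta_2)}\le C/T$, because $\theta>0$ and $T\le K\log h^{-1}$. The result is
\begin{equation}\label{e:fixed}
\|\one_UW(t)\one_U\|_{L^{p'}\to L^p}\le Ch^{-2\delta(p)}\big(\mu_U(t,R)^\theta+T^{-1}\big),\qquad|t|\le T_1.
\end{equation}

\subsection{Averaging in time}
Let
\[
w(s):=\int_{-1}^1(1-|t|)^2e^{-its}\,dt=\frac{4(s-\sin s)}{s^3}\ge c\langle s\rangle^{-2},
\]
and set $Q:=S^*\,w\big(T_1(A-\lambda)\big)^{1/2}$. Then
\[
QQ^*=\frac1{T_1}\int_{-T_1}^{T_1}\Big(1-\frac{|t|}{T_1}\Big)^2e^{it\lambda}\,W(t)\,dt.
\]
By~\eqref{e:fixed} and the evenness of $\mu_U$,
\begin{equation}\label{e:Q}
\begin{aligned}
\|\one_UQ\|^2_{L^2\to L^p}&=\|\one_UQQ^*\one_U\|_{L^{p'}\to L^p}\\
&\le Ch^{-2\delta(p)}\Big(\frac1T+\frac1T\int_0^T\mu_U(t,R)^\theta dt\Big).
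\end{aligned}
\end{equation}
Finally, $Q$ is a function of $A$ whose modulus at $s\in[\lambda-1,\lambda+1]$ is at least $c\langle T(s-\lambda)\rangle^{-1}$. Hence $u_0=Qv$ for some $v$ with
\[
\|v\|_{L^2}\le C\big(\|u\|_{L^2}+T\|(A-\lambda)u\|_{L^2}\big).
\]
Together with~\eqref{e:f} and~\eqref{e:Q}, this gives the required bound for $u_0$.\qed

\begin{remark}
For $p=\infty$ the proof bounds $|u(x)|$ at every $x\in U$, since $|Qv(x)|^2\le QQ^*(x,x)\|v\|_{L^2}^2$. In particular, $U$ may have measure zero.
\end{remark}

\section{Proof of Theorem~\ref{t:conj}}\label{s:conj}

We show that the hypothesis makes $\mu_U$ small. The geometric idea is that of~\cite[Lemma 4.1 and Proposition 2.2]{CGdyn}; we give a complete argument.

Along a unit speed geodesic $\gamma$, write the Jacobi equation in a parallel orthonormal frame of $\dot\gamma^\perp$ as $J''+\mathcal RJ=0$, with $\mathcal R$ symmetric and uniformly bounded. Let $J$ be the $(n-1)\times(n-1)$ solution with $J(0)=0$ and $J'(0)=I$. The multiplicity of $\gamma(s)$ as a conjugate point is $\dim\ker J(s)$.

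\begin{lemma}\label{l:jacobi}
There are $C_2>0$ and $0<\e_1<\frac12$, depending only on $(M,g)$, with the following property. If $s\ge1$, $0<\eta\le\e_1$, and $\|J(s)\|\le\frac12\eta e^{-C_2s}$, then $\gamma$ has at least $n-1$ conjugate points at times in $(s-2\eta,s+2\eta)$.
\end{lemma}

\begin{proof}
Gronwall's inequality gives $|v|\le e^{C_2s}(|J(s)v|+|J'(s)v|)$ for a suitable $C_2$. Hence $|J'(s)v|\ge\frac12e^{-C_2s}|v|$. So $Y(r):=J(r)J'(s)^{-1}$ solves the Jacobi equation with $\|Y(s)\|\le\eta$ and $Y'(s)=I$. For $|r-s|\le2\eta$ we have $Y''=O(\eta)$, and therefore
\[
Y'(r)=I+O(\eta^2),\qquad X(r):=Y'(r)^{\mathsf T}Y(r)=Y(s)+(r-s)I+O(\eta^3).
\]
The matrix $X$ is symmetric, because the Wronskian $J'^{\mathsf T}J-J^{\mathsf T}J'$ is constant and vanishes at $0$. For $\e_1$ small, $X(s-2\eta)<0<X(s+2\eta)$. Thus each of the $n-1$ ordered eigenvalues of $X$ vanishes somewhere in between. Since $Y'$ is invertible there, $\dim\ker X(r)=\dim\ker J(r)$.
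\end{proof}

\begin{lemma}\label{l:volume}
Under the hypothesis of Theorem~\ref{t:conj}, $\mu_U(t,R)\le Ce^{Ct}R$ for $t\ge t_0+3$ and $0<R\le1$.
\end{lemma}

\begin{proof}
We may assume $2R<r_{t+2}$, since otherwise the bound is trivial. Fix $x,y\in U$, identify $T_x^*M$ with $T_xM$, and let
\[
Z:=\{\xi\in T_xM:\ t-2\le|\xi|\le t+2,\ d(\exp_x\xi,y)<2R\}.
\]
The ray through each $\omega\in\Lp_{x,y}(t,R)$ contains a segment of length $2R$ in $Z$. In polar coordinates this gives $2R\vol\Lp_{x,y}(t,R)\le|Z|$, where $|Z|$ is Lebesgue measure. It suffices to show $|Z|\le Ce^{Ct}R^2$.

Let $E:=\iota\circ\exp_x$ and $\xi=s\omega\in Z$ with $|\omega|=1$. Since $d(\gamma_\omega(s),y)<r_s$, the geodesic $\gamma_\omega$ has fewer than $n-1$ conjugate points at times in $(s-r_s,s+r_s)$. Lemma~\ref{l:jacobi} with $\eta=\min(\e_1,r_s/2)$ gives $\|J(s)\|\ge ce^{-Ct}$. The differential of $\exp_x$ at $\xi$ sends $\omega$ to $\dot\gamma_\omega(s)$, and sends $v\perp\omega$ to $s^{-1}J(s)v\perp\dot\gamma_\omega(s)$. Hence there is a two-dimensional subspace $V\subset T_xM$ with
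\[
|dE(\xi)v|\ge\nu|v|,\quad v\in V,\qquad\text{where }\nu:=ce^{-Ct}\le1.
\]

By~\eqref{e:flow}, the second derivative of $E$ on $\{\frac12\le|\xi|\le t+3\}$ is bounded by $L:=Ce^{Ct}\ge1$. Put $\ell:=\nu/(2L)$. If $\xi',\xi''\in B(\xi,\ell)$ and $\xi'-\xi''\in V$, then $|E(\xi')-E(\xi'')|\ge\frac\nu2|\xi'-\xi''|$. So every slice of $Z\cap B(\xi,\ell)$ parallel to $V$ has diameter at most $CR/\nu$, and
\[
|Z\cap B(\xi,\ell)|\le C(R/\nu)^2\ell^{n-2}.
\]
The set $Z$ is covered by $C(t/\ell)^n$ such balls centered in $Z$. Thus $|Z|\le Ce^{Ct}R^2$.
\end{proof}

Now take $R=h^{1/4}$ and $T=b\log h^{-1}$, with $b>0$ so small that Lemma~\ref{l:volume} gives $\mu_U(t,R)\le Ch^{1/8}$ for $t_0+3\le t\le T$. Then $\int_0^T\mu_U(t,R)^{1-p_c/p}dt\le C$, and Theorem~\ref{t:conj} follows from Theorem~\ref{t:main}.\qed

\section{Propagation of spherical waves}\label{s:waves}

This section proves Proposition~\ref{p:kernel}. We use the classical description of $S$ from~\cite[Lemma 5.1.3 and its proof]{SoBook}; it is restated in this form in~\cite[Lemma 3.5]{Zh26}.

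\begin{lemma}\label{l:param}
Let $\e>0$ be small enough, and let $\chi\in\mathcal S(\R)$ have $\supp\hat\chi\subset(\frac\e2,\e)$. There are $0<s_0<s_1<\min(1,\inj(M))$ such that the kernel of $\chi(\lambda-A)$ is
\[
S(z,x)=h^{\frac{1-n}2}a_x(z)e^{id(x,z)/h}+O(h^\infty),
\]
uniformly in $x,z\in M$. The amplitude $a_x$ is supported in $\{s_0\le d(x,\cdot)\le s_1\}$ and is bounded in $C^\infty(M)$ uniformly in $x$ and $h$.
\end{lemma}

\subsection{An integration by parts}
Let $\mathcal F$ be the space of real $F\in C^\infty(T^*M)$ supported in $\Omega$. Fix a quantization $Op_h$ built from the standard one in finitely many charts, and let $H$ be the generator of $\varphi_t$. The semiclassical calculus~\cite[Chapter 14]{Zw12} gives $N\ge n+3$ such that, for $F\in\mathcal F$,
\begin{equation}\label{e:calc}
\begin{aligned}
\|Op_h(F)^*-Op_h(F)\|_{L^2\to L^2}&\le Ch\|F\|_{C^N},\\
\|i[A,Op_h(F)]-Op_h(HF)\|_{L^2\to L^2}&\le Ch\|F\|_{C^N}.
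\end{aligned}
\end{equation}
In the commutator, $hA$ may be replaced modulo $O(h^\infty)$ by $\vartheta(hA)$, where $\vartheta\in C_c^\infty((0,\infty))$ and $\vartheta(s)=s$ on $[\frac14,4]$. The latter is a pseudodifferential operator with principal symbol $\vartheta(|\xi|_g)$ by~\cite[Theorem 14.9]{Zw12}.

\begin{lemma}\label{l:ibp}
Let $\phi,\psi$ lie in a bounded subset of $C^\infty(M;\R)$, and $F$ in a bounded subset of $\mathcal F$. Let $a,b\in C^1(M)$, and suppose $F(z,d\psi(z))=0$ for $z\in\supp b$. For $t\in\R$ put $G(z):=(F\circ\varphi_t)(z,d\phi(z))$. Then
\[
\big|\big\langle e^{-itA}(Gae^{i\phi/h}),be^{i\psi/h}\big\rangle\big|
\le Che^{C|t|}\big(\|a\|_{C^1}\|b\|_{L^\infty}+\|a\|_{L^\infty}\|b\|_{C^1}\big).
\]
\end{lemma}

\begin{proof}
Let $F_t:=F\circ\varphi_t\in\mathcal F$. By~\eqref{e:calc}, the derivative in $s$ of $e^{isA}Op_h(F_{t-s})e^{-isA}$ has norm at most $Ch\|F_{t-s}\|_{C^N}$. Integrating from $0$ to $t$ and using~\eqref{e:flow}, we obtain Egorov's theorem in the form
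\begin{equation}\label{e:egorov}
\|e^{-itA}Op_h(F_t)-Op_h(F)e^{-itA}\|_{L^2\to L^2}\le Che^{C|t|}.
\end{equation}

Next, for every $D\in\mathcal F$,
\begin{equation}\label{e:wkb}
\big\|Op_h(D)(ae^{i\phi/h})-D(\cdot,d\phi)\,ae^{i\phi/h}\big\|_{L^\infty}\le Ch\|D\|_{C^N}\|a\|_{C^1}.
\end{equation}
To see this, work in a chart and absorb the cutoffs into $D$ and $a$. There
\[
Op_h(D)f(z)=\int k(z,v)f(z-hv)\,dv,\qquad k(z,v):=\frac1{(2\pi)^n}\int e^{iv\cdot\xi}D(z,\xi)\,d\xi,
\]
and $|k(z,v)|\le C\|D\|_{C^N}\langle v\rangle^{-n-3}$. For $f=ae^{i\phi/h}$, Taylor's formula gives
\[
f(z-hv)=f(z)e^{-iv\cdot d\phi(z)}+O\big(h\langle v\rangle^2\|a\|_{C^1}\big),
\]
and~\eqref{e:wkb} follows by Fourier inversion.

Now let $f:=ae^{i\phi/h}$ and $f':=be^{i\psi/h}$. Up to errors of the size allowed in the lemma,
\begin{align*}
\langle e^{-itA}Gf,f'\rangle
&\approx\langle e^{-itA}Op_h(F_t)f,f'\rangle&&\text{by~\eqref{e:wkb} and~\eqref{e:flow},}\\
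&\approx\langle e^{-itA}f,Op_h(F)f'\rangle&&\text{by~\eqref{e:egorov} and~\eqref{e:calc},}\\
&\approx\langle e^{-itA}f,F(\cdot,d\psi)f'\rangle&&\text{by~\eqref{e:wkb} for $b$ and $\psi$.}
\end{align*}
The last expression is zero.
\end{proof}

\subsection{Removing the non-looping directions}
Choose $\varrho\in C_c^\infty((0,\inj(M));[0,1])$ with $\varrho(s)=s$ near $[s_0,s_1]$, and put
\[
\phi_x:=\varrho(d(x,\cdot)),\qquad f_x:=a_xe^{i\phi_x/h}.
\]
The phases $\phi_x$ are bounded in $C^\infty(M)$, and $0\le\phi_x\le1$. By the Gauss lemma,
\begin{equation}\label{e:gauss}
(z,d\phi_x(z))=\varphi_s(x,\omega)\qquad\text{if }z=\gamma_\omega(s),\ \ \omega\in S_x^*M,\ \ s\in[s_0,s_1].
\end{equation}

\begin{lemma}\label{l:split}
For $x,y\in M$, $t\in\R$, and $0<R\le1$, there is $\beta=\beta_{x,y,t}\in C^\infty(M;[0,1])$ such that
\begin{equation}\label{e:bad}
\|\beta\|_{C^1}\le Ce^{C|t|}R^{-1},\qquad\|\beta f_x\|_{L^2}^2\le C\vol\Lp_{x,y}(t,R),
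\end{equation}
and, for all $b\in C^1(M)$,
\begin{equation}\label{e:nonloop}
|\langle e^{-itA}(1-\beta)f_x,bf_y\rangle|\le Che^{C|t|}\big(R^{-2}\|b\|_{L^\infty}+R^{-1}\|b\|_{C^1}\big).
\end{equation}
The constant $C$ is independent of $x,y,t,R$, and $h$.
\end{lemma}

\begin{proof}
Fix a real $\zeta\in C_c^\infty((\frac12,2))$ with $\zeta(1)=1$, and define the $\R^m$-valued symbol
\[
F(z,\xi):=\zeta(|\xi|_g)\Big[\iota\big(\pi\varphi_{-\phi_y(z)}(z,\xi)\big)-\iota(y)\Big].
\]
It flows $(z,\xi)$ backward for time $\phi_y(z)$ and records by how much the result misses $y$. Its components $F_1,\dots,F_m$ are bounded in $\mathcal F$ uniformly in $y$. By~\eqref{e:gauss}, $F(z,d\phi_y(z))=0$ on $\supp a_y$.

Let $G(z):=(F\circ\varphi_t)(z,d\phi_x(z))$. By~\eqref{e:flow}, $\|G\|_{C^1}\le Ce^{C|t|}$. If $z=\gamma_\omega(s)$ with $\omega\in S^*_xM$ and $s\in[s_0,s_1]$, then~\eqref{e:gauss} gives
\[
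G(z)=\iota\big(\gamma_\omega(t+s-s')\big)-\iota(y),\qquad s':=\phi_y(\gamma_\omega(t+s))\in[0,1].
\]
Since $|s-s'|\le1$, it follows from~\eqref{e:iota} that
\begin{equation}\label{e:loops}
|G(z)|<R\quad\Longrightarrow\quad\omega\in\Lp_{x,y}(t,R).
\end{equation}

Fix $\beta_0\in C_c^\infty(\R^m;[0,1])$, supported in $\{|v|<1\}$ and equal to $1$ near $0$. Set $\beta:=\beta_0(G/R)$. The first bound in~\eqref{e:bad} is the chain rule. The second follows from~\eqref{e:loops} by integrating in polar coordinates about $x$.

For~\eqref{e:nonloop}, let $q_k(v):=(1-\beta_0(v))v_k/|v|^2$. These functions are smooth and bounded on $\R^m$, with bounded gradients, and $1-\beta_0(v)=\sum_kv_kq_k(v)$. Therefore
\[
(1-\beta)f_x=\sum_{k=1}^mG_k\,\alpha_k\,e^{i\phi_x/h},\qquad\alpha_k:=R^{-1}q_k(G/R)\,a_x,
\]
with $\|\alpha_k\|_{L^\infty}\le CR^{-1}$ and $\|\alpha_k\|_{C^1}\le Ce^{C|t|}R^{-2}$. Apply Lemma~\ref{l:ibp} to each term, with symbol $F_k$, phases $\phi_x,\phi_y$, and amplitudes $\alpha_k$, $ba_y$.
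\end{proof}

\subsection{Proof of Proposition~\ref{p:kernel}}
By Lemma~\ref{l:param} and unitarity,
\[
W(t;y,x)=\langle e^{-itA}S(\cdot,x),S(\cdot,y)\rangle=h^{1-n}\langle e^{-itA}f_x,f_y\rangle+O(h^\infty),
\]
uniformly in $t$. With $\beta:=\beta_{x,y,t}$ and $\beta':=\beta_{y,x,-t}$,
\begin{multline*}
\langle e^{-itA}f_x,f_y\rangle=\langle e^{-itA}\beta f_x,\beta'f_y\rangle\\
+\langle e^{-itA}(1-\beta)f_x,f_y\rangle+\overline{\langle e^{itA}(1-\beta')f_y,\beta f_x\rangle}.
\end{multline*}
By Cauchy--Schwarz, \eqref{e:bad}, and evenness in $t$, the first term is bounded by
\[
C\sqrt{\vol\Lp_{x,y}(t,R)\,\vol\Lp_{y,x}(t,R)}.
\]
The second term is $O(he^{C|t|}R^{-2})$ by~\eqref{e:nonloop} with $b=1$. So is the third, by~\eqref{e:nonloop} for $(y,x,-t)$ with $b=\beta$ and the first bound in~\eqref{e:bad}.\qed

\end{document}
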